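\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\SubsetSum}{\textsc{SubsetSum}\xspace}
\newcommand{\Sums}{\mathtt{Sums}}

\title{Subset Sum in Near-Linear Time by a Single Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \SubsetSum we must decide whether some of $n$ given positive integers add up to a target~$t$. Bringmann [SODA'17] solved this problem in randomized time $\tOh(n+t)$ by layer splitting and two stages of color-coding. Jin and Wu [SOSA'19] gave a simpler proof, which exponentiates a power series modulo a random prime.

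We prove the same theorem with one seven-line recursion: partition the items at random, recurse, add the results, and take the union of three attempts. Its error probability is bounded by one short induction that uses only independence and the union bound. The only result we import is fast polynomial multiplication.
\end{abstract}

\section{Introduction}

An instance of \SubsetSum consists of a multi-set $Z$ of $n$ positive integers, called \emph{items}, and a positive integer~$t$. The question is whether the items of some $Y \subseteq Z$ add up to~$t$. Bellman's dynamic program~\cite{Bellman} answers it in time $\Oh(nt)$. Koiliaris and Xu~\cite{KX} lowered this to $\tOh(\sqrt n\, t)$, and Bringmann~\cite{Bringmann} to $\tOh(n+t)$ using randomization.\footnote{The notation $\tOh(T)$ suppresses factors polylogarithmic in $T$.} Under the Strong Exponential Time Hypothesis, time $t^{1-\varepsilon}2^{o(n)}$ is impossible for every $\varepsilon>0$~\cite{ABHS}.

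Bringmann's proof has three nested procedures. The outer one separates the items into layers by size. The middle one partitions a layer at random and is analyzed by a Chernoff bound. The inner one finds solutions with few items by color-coding and is analyzed by the birthday bound.

The simplest earlier proof that we know is by Jin and Wu~\cite{JW}. They expand the formal logarithm of $\prod_{z\in Z}(1+x^z)$ and recover the product with a fast algorithm for the exponential of a power series. As the coefficients can be exponentially large, they transfer the computation from $\mathbb{Q}$ to $\mathbb{F}_p$ for a random prime~$p$. This in turn needs a lower bound on the density of primes and a way to sample a prime.

\paragraph{A Simpler Proof}
Both proofs rest on fast polynomial multiplication. We show that, given this primitive, one recursive procedure and one inequality suffice.

\begin{thm}[Bringmann~\cite{Bringmann}; proved in Section~\ref{sec:algorithm}]\label{thm:main}
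There is a randomized algorithm for \SubsetSum that always runs in time $\tOh(n+t)$, rejects every no-instance, and accepts every yes-instance with probability at least $1-(n+t)^{-3}$.
\end{thm}

The algorithm in fact lists all subset sums up to $t$, and the list is complete with probability at least $1-(n+t)^{-2}$. In contrast to~\cite{JW}, the proof involves no power series, finite fields, or primes. In contrast to~\cite{Bringmann}, it has no concentration bound, no separate routine for small solutions, no truncation of intermediate sumsets, and no preprocessing of multi-sets.

We pay for this in the logarithmic factors hidden in the theorem. Our time bound is $\Oh((n+t)\log^{10}(n+t))$. The explicit bounds in the earlier papers are smaller: $\Oh(n+t\log t\log^3(n/\delta)\log n)$ for error probability $\delta$ in~\cite{Bringmann}, and $\Oh(n+t\log^2 t)$ for the basic algorithm of~\cite{JW}.

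\subsection{Techniques}

\paragraph{Random Partitions}
Our basic step comes from~\cite{Bringmann}, where it was adapted from color-coding~\cite{AYZ}. If we partition $Z$ and add up one subset sum from each part, then no item is used twice, so the result is a subset sum of~$Z$. A random partition tends to spread a fixed solution over the parts. Also from~\cite{Bringmann} we take the rule that the number of parts should be inversely proportional to the size of the items.

\paragraph{Halving the Range of Exponents}
Suppose that the items lie in $[2^i,2^j)$. We cut this interval near its geometric mean and partition each side at random. This halves $j-i$, so the recursion has depth $\Oh(\log\log(n+t))$, as in van Emde Boas trees~\cite{vEB}. Losing a constant factor on every level then costs only a polylogarithmic factor overall.

In particular, every call can afford three independent attempts. Repetition inside a recursion is familiar from the Karger--Stein algorithm~\cite{KS} and from divide-and-color~\cite{CKL}. Here it pays for the union bound over the parts. Roughly, with $\ell=j-i$, an attempt makes $2^{\ell/2}$ calls that each fail with probability $8^{-\ell/2}$. So one attempt fails with probability $2^{-\ell}$, and all three fail with probability~$8^{-\ell}$.

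\paragraph{One Bound for All Subsets}
We never show that a solution is spread evenly. Instead, we bound the probability of missing an \emph{arbitrary} subset, with one penalty factor per item. As in the usual proof of the Chernoff bound, such a product is easy to average over a random partition. Since the product is part of the induction hypothesis, overloaded parts need no separate treatment.

\subsection{Further Related Work}

The closest relative of our algorithm is the recursive form of Bringmann's algorithm described by Bringmann and Nakos~\cite{BN}. It also distinguishes large from small items. However, it has logarithmic depth, hands the large items to a color-coding routine, and applies a concentration inequality to the small ones. Vaughn's simplified output-sensitive algorithm~\cite{Vaughn} keeps both of these tools.

Chan~\cite{Chan} obtained deterministic time $\tOh(n+t)$ by combining the Koiliaris--Xu algorithm with witness finding and low-discrepancy colorings. With much heavier tools from additive combinatorics, Chen, Mao, and Zhang~\cite{CMZ} and Jin and Mao~\cite{JM} recently reached time almost linear in $n+\max Z$.

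\section{Preliminaries}

Logarithms are binary. We use a RAM with words of $\Theta(\log(n+t))$ bits and access to fair coins.

\paragraph{Items and Partitions}
Equal numbers in a multi-set count as different items. We write $\Sigma(Y)$ for the total of the items in~$Y$, and call $\Sigma(Y)$ a \emph{subset sum} of $Z$ if $Y\subseteq Z$. To \emph{randomly partition} some items into $m$ parts means to send each item independently to one of $m$ parts, chosen uniformly. Parts may be empty. Our $m$ is always a power of two, so placing an item takes $\log m$ coin flips.

\paragraph{Sumsets}
The \emph{sumset} of sets $A_1,\dots,A_m$ of integers is $\{a_1+\dots+a_m \mid a_1\in A_1,\dots,a_m\in A_m\}$. Sets of sums are stored as bit vectors. We use the classical fact that two polynomials of degree at most $U$ with coefficients in $\{0,1\}$ can be multiplied over the integers in time $\Oh(U\log U)$ by the fast Fourier transform; see, e.g.,~\cite[Chapter~30]{CLRS}.

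\begin{proposition}\label{prop:sumset}
Let $m\ge2$ and $A_q\subseteq\{0,\dots,u_q\}$ for $q=1,\dots,m$, where the $u_q$ are positive integers with total~$U$. The sumset of $A_1,\dots,A_m$ can be computed in time $\Oh(U\log^2U)$.
\end{proposition}

\begin{proof}
The sumset of two sets $A,B$ consists of the exponents that occur in $(\sum_{a\in A}x^a)(\sum_{b\in B}x^b)$. Combine the sets in pairs, carrying over any unpaired set, until one set remains. There are $\lceil\log m\rceil\le\lceil\log U\rceil$ phases. In each phase the degree bounds total $U$, so the phase takes time $\Oh(U\log U)$.
\end{proof}

\section{Near-Linear Time Algorithm}\label{sec:algorithm}

We prove Theorem~\ref{thm:main} by analyzing Algorithm~\ref{alg:sums}. Every partition in it uses fresh coins. We refer to an iteration of its loop as an \emph{attempt}.

\begin{algorithm}[H]
\caption{$\Sums(Z,i,j)$: For integers $0\le i<j$ and a multi-set $Z$ of items in $[2^i,2^j)$, returns a set of subset sums of $Z$}\label{alg:sums}
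\begin{algorithmic}[1]
\State \textbf{if} $j=i+1$ \textbf{then return} the set $Z\cup\{0\}$
\State $k:=\lceil (i+j)/2\rceil$
\For{$r=1,2,3$}
  \State randomly partition the items $\ge 2^k$ into $32$ parts; call $\Sums(P,k,j)$ for each part $P$ \label{line:large}
  \State randomly partition the items $<2^k$ into $32\cdot2^{j-k}$ parts; call $\Sums(P,i,k)$ for each part $P$ \label{line:small}
  \State $S_r:=$ the sumset of all sets returned in lines \ref{line:large} and \ref{line:small}
\EndFor
\State \Return $S_1\cup S_2\cup S_3$
\end{algorithmic}
\end{algorithm}

The parts of an attempt are disjoint, so by induction every returned number is a subset sum of~$Z$. It remains to bound the probability of missing a sum, and the running time.

\subsection{Error Probability}

\begin{lem}\label{lem:error}
Let $\ell=j-i$. For every $Y\subseteq Z$,
\[
\Pr\big[\Sigma(Y)\notin\Sums(Z,i,j)\big]\;\le\; 8^{-\ell-3}\prod_{y\in Y}\Big(1+\frac{128\,y}{2^j}\Big).
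\]
\end{lem}

\begin{proof}
We use induction on $\ell$. Let $\ell=1$. If $|Y|\le1$, then $\Sigma(Y)$ is returned. Otherwise the product has at least two factors, and every factor exceeds $64$ because $y\ge2^{j-1}$. The right-hand side then exceeds $8^{-4}\cdot64^2=1$.

Now let $\ell\ge2$, and put
\[
a:=j-k=\lfloor \ell/2\rfloor,\qquad b:=k-i=\lceil \ell/2\rceil,\qquad Q:=\prod_{y\in Y}\Big(1+\frac{4y}{2^j}\Big).
\]
Consider one attempt $r$. Say that a part $P$ \emph{fails} if the set returned for $P$ does not contain $\Sigma(Y\cap P)$. If no part fails, then $\Sigma(Y)\in S_r$.

Let $P$ be one of the parts in line~\ref{line:large}. We apply the induction hypothesis for each outcome of the partition and then average. As the items are placed independently, this gives
\[
\Pr[P\text{ fails}]
\;\le\; 8^{-a-3}\;\Ex\bigg[\prod_{y\in Y\cap P}\Big(1+\frac{128\,y}{2^j}\Big)\bigg]
\;=\; 8^{-a-3}\prod_{y\in Y}\Big(1+\Pr[y\in P]\cdot\frac{128\,y}{2^j}\Big)
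\;\le\; 8^{-a-3}\,Q,
\]
since $\Pr[y\in P]\le1/32$. For a part $P$ in line~\ref{line:small} we have $\Pr[y\in P]\le 2^{k-j}/32$, and in the same way
\[
\Pr[P\text{ fails}]
\;\le\; 8^{-b-3}\prod_{y\in Y}\Big(1+\Pr[y\in P]\cdot\frac{128\,y}{2^k}\Big)
\;\le\; 8^{-b-3}\,Q.
\]
We have $3a\ge\ell$ because $\ell\ge2$, and $3b-a\ge\ell$ because $b\ge a$. The union bound over all parts therefore gives
\[
\Pr[\Sigma(Y)\notin S_r]
\;\le\;\big(32\cdot8^{-a-3}+32\cdot2^a\cdot8^{-b-3}\big)\,Q
\;=\;\frac{2^{-3a}+2^{a-3b}}{16}\,Q
\;\le\;2^{-\ell-3}\,Q.
\]
The three attempts are independent, so all of them miss $\Sigma(Y)$ with probability at most $8^{-\ell-3}Q^3$. Finally, for $0\le x\le1$ we have
\[
(1+4x)^3=1+12x+48x^2+64x^3\le1+128x.
\]
Applying this to each factor of $Q$, with $x=y/2^j$, completes the induction.
\end{proof}

\subsection{Running Time}

\begin{lem}\label{lem:time}
On at most $n$ items, $\Sums(Z,0,L)$ runs in time $\Oh((n+2^L)L^{10})$.
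\end{lem}

\begin{proof}
Each level of recursion replaces $\ell=j-i$ by at most $\lceil\ell/2\rceil$, so the depth is at most $D:=\lceil\log L\rceil$. Define the \emph{limit} of a call $\Sums(\cdot,i,j)$ to be~$2^j$. The calls made in one of its attempts have total limit
\[
32\cdot2^j+32\cdot2^{j-k}\cdot2^k\;=\;64\cdot2^j.
\]
This has two consequences. Going down from the root, the calls at depth $h$ have total limit at most $(3\cdot64)^h\,2^L$. Going up from the leaves, a call with limit $u$ at depth $h$ returns a subset of $\{0,\dots,64^{D-h}u\}$, and Proposition~\ref{prop:sumset} applies to its sumsets with $U=64^{D-h}u$.

Since $\log U\le 6D+L=\Oh(L)$, such a call spends time $\Oh(64^{D-h}uL^2)$ outside its recursive calls, plus $\Oh(L)$ per item. Each item occurs in at most $3^h$ calls at depth~$h$. The total time is thus
\[
\sum_{h=0}^{D}\Oh\big(3^h\,(64^D\,2^LL^2+nL)\big)\;=\;\Oh\big(192^D\,(n+2^L)\,L^2\big),
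\]
and $192^D\le(2^D)^8\le(2L)^8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Delete all items larger than $t$, set $L:=\lceil\log(128(n+t))\rceil$, and accept if and only if $t\in\Sums(Z,0,L)$. This never accepts a no-instance, and by Lemma~\ref{lem:time} it takes time $\Oh((n+t)\log^{10}(n+t))$. Let $Y\subseteq Z$ satisfy $\Sigma(Y)\le t$. By Lemma~\ref{lem:error} and $1+x\le e^x$, the sum $\Sigma(Y)$ is missed with probability at most
\[
8^{-L-3}\,e^{128t/2^L}\;\le\;8^{-L-3}\,e\;\le\;(n+t)^{-3}.
\]
Taking $\Sigma(Y)=t$ proves the theorem. Moreover, $0$ is always returned, so by a union bound the output contains all subset sums up to $t$ with probability at least $1-(n+t)^{-2}$.
\end{proof}

\section{Conclusion}

The $\tOh(n+t)$ bound for \SubsetSum follows from a single rule, applied at every scale: partition at random, recurse, add, and try three times. The rule is affordable because the recursion halves the range of exponents. Its analysis is short because the induction covers all subsets at once. We leave open whether the same recursion can also shorten the proof of Chan's deterministic bound~\cite{Chan}.

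\end{document}
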